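# A short proof that optimally resilient controllers can be synthesized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neider, Weinert and Zimmermann showed that, in finite games with disturbances and a prefix-independent winning condition, solvers for ordinary games suffice to compute the resilience of every vertex and a positional optimally resilient strategy. We prove their theorem from the definitions with two short lemmas. The proof never uses a strategy of the opponent, so their determinacy hypothesis can be dropped.

## 1. Introduction

**Previous results.** Dallal, Neider and Tabuada [2] introduced games with unmodeled intermittent disturbances and computed optimally resilient strategies for safety conditions. The general result for prefix-independent conditions is Theorem 1 of Neider, Weinert and Zimmermann [1]. Their development has six lemmas and three corollaries, followed by the proof of the theorem itself. It alternates two update operators on partial rankings and shows that the stable ranking gives the finite resilience values. It then characterizes the top value by a "rigged" game, and finally builds a positional strategy.

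Samuel et al. [3] adapt the same updates and strategy construction to abstractions of control systems. Other work treats pushdown safety games [4] and stochastic safety and reachability games [5]. The proof in [1] is the simplest previous proof of the general theorem that I know.

**What is new.** The contribution is a simpler proof, under weaker hypotheses. We define a candidate value $\ell(v)$ for the resilience $r(v)$, using one monotone operator on sets and the rigged game.

- Cutting a play at its first disturbance gives $r\le\ell$.
- One positional strategy achieves $\ell$ at every vertex. Its verification does not assume that $\ell$ is correct, so it proves $r\ge\ell$, positionality and optimality together.

No result of [1], or any other external result, is used in this proof.

**What is borrowed.** The auxiliary games are those of [1], and our iteration is a set version of their algorithm. Ordering a family of strategies and following the best available one is the classical way to make positional strategies uniform (see, e.g., [6]). It is also used in [1].

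## 2. Definitions and statement

The definitions are those of [1]. A *game* $G$ consists of:

- a finite directed graph $(V,E)$ in which every vertex has a successor;
- a partition $V=V_0\cup V_1$ between Players 0 and 1;
- a set $D\subseteq V_0\times V$ of *disturbance edges*;
- a winning condition $\mathrm{Win}\subseteq V^\omega$.

Put $n=|V|$. The condition is *prefix-independent* if $\rho\in\mathrm{Win}\iff h\rho\in\mathrm{Win}$ for all $h\in V^*$ and $\rho\in V^\omega$.

A *play* is an infinite sequence of vertices in which each step is marked either as *ordinary*, using an edge of $E$, or as a *disturbance*, using an edge of $D$. It is *winning* if its vertex sequence is in $\mathrm{Win}$.

A *strategy* $\sigma$, always for Player 0, maps each word $hu\in V^*V_0$ to an $E$-successor of $u$. It is *positional* if it depends only on $u$. A *$\sigma$-play* is a play whose ordinary steps from $V_0$ follow $\sigma$.

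Let $\alpha\in\{0,1,2,\dots,\omega,\omega+1\}$. A strategy $\sigma$ is *$\alpha$-resilient from $v$* if every $\sigma$-play from $v$ with fewer than $\alpha$ disturbances is winning. Here "fewer than $\omega$" means finitely many, and "fewer than $\omega+1$" is no restriction. The *resilience* of $v$ is
$$r(v)=\sup\{\alpha:\text{some strategy is $\alpha$-resilient from }v\}.$$
A strategy is *optimally resilient* if it is $r(v)$-resilient from every $v$.

There are two kinds of auxiliary game, both played without disturbances.

- For $U\subseteq V$, the game $G_U$ is played on $(V,E)$. Player 0 must satisfy $\mathrm{Win}$ and never visit $U$.
- In the *rigged game* $G_{\rm rig}$, Player 1 owns all of $V$, and Player 0 owns a new vertex $\bar u$ for each $u\in V_0$. Each edge $(u,w)\in E$ with $u\in V_0$ is replaced by $u\to\bar u\to w$, and the edges of $D$ are then added as ordinary edges. Player 0 wins a play if deleting its barred vertices gives a word in $\mathrm{Win}$.

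Inserting $\bar u$ into every ordinary step from a vertex $u\in V_0$ is a bijection from the plays of $G$ to the plays of $G_{\rm rig}$ that start in $V$. It preserves winning.

For an auxiliary game $G'$, let $W(G')$ be the set of vertices from which Player 0 has a strategy all of whose plays she wins. To *solve* $G'$ means to compute $W(G')$ and, for each $v\in W(G')$, a positional strategy that wins from $v$. The strategy may depend on $v$.

**Theorem.** *Let $\mathrm{Win}$ be prefix-independent, and suppose that $G_{\rm rig}$ and all the games $G_U$ can be solved. Then $r$ and a positional optimally resilient strategy can be computed. This requires solving at most $n+2$ of these games, plus $O(n(|E|+|D|))$ further steps.*

This is [1, Theorem 1], including the linear number of solver calls, without the additional assumption that every $G_U$ is determined.

## 3. Proof

### The candidate values

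For $X\subseteq V$, let
$$U(X)=\{u:\ (u,w)\in D\text{ for some }w\notin X\}.$$
Define
$$X_0=V,\qquad X_{k+1}=W\big(G_{U(X_k)}\big),\qquad X_\omega=\bigcap_{k<\omega}X_k,\qquad X_{\omega+1}=V\cap W(G_{\rm rig}).$$

Enlarging $X$ shrinks $U(X)$, so the map $X\mapsto W(G_{U(X)})$ is monotone. Hence $X_0\supseteq X_1\supseteq\cdots$, and $X_n=X_{n+1}=X_\omega$. With the convention $\omega-1=\omega$, we therefore have
$$X_\alpha=W\big(G_{U(X_{\alpha-1})}\big)\qquad\text{for }0<\alpha\le\omega. \tag{1}$$

The *level* of $v$ is $\ell(v)=\max\{\alpha:v\in X_\alpha\}$. The maximum exists by the definition of $X_\omega$.

### No strategy exceeds the level

**Lemma 1.** *If $\sigma$ is $\alpha$-resilient from $v$, then $v\in X_\alpha$. Hence $r\le\ell$.*

*Proof.* For finite $\alpha$ we use induction, the case $\alpha=0$ being trivial. Let $\sigma$ be $(k+1)$-resilient from $v$. Its disturbance-free plays from $v$ are winning, so it suffices to show that they avoid $U(X_k)$.

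Let $h$ be a prefix of such a play, ending in $u$, and let $(u,w)\in D$. Define a strategy by $\sigma'(x)=\sigma(hx)$. Take any $\sigma'$-play from $w$ with fewer than $k$ disturbances. Prepending $h$, joined by the disturbance $(u,w)$, gives a $\sigma$-play from $v$ with fewer than $k+1$ disturbances. That play is winning, and by prefix-independence so is the play from $w$. Thus $\sigma'$ is $k$-resilient from $w$, and $w\in X_k$ by induction. Hence $u\notin U(X_k)$.

An $\omega$-resilient strategy is $k$-resilient for every finite $k$, which settles $\alpha=\omega$.

For $\alpha=\omega+1$, play $G_{\rm rig}$ from $v$ by applying $\sigma$ to the history with its barred vertices deleted. Every resulting play corresponds to a $\sigma$-play from $v$, and so is winning. ∎

### One positional strategy attains the level

For each vertex $v$, choose a positional strategy $\tau_v$ as follows.

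- If $\ell(v)=0$, choose it arbitrarily.
- If $0<\ell(v)\le\omega$, use (1) to choose one that wins $G_{U(X_{\ell(v)-1})}$ from $v$.
- If $\ell(v)=\omega+1$, take a positional $\bar\tau$ that wins $G_{\rm rig}$ from $v$, and put $\tau_v(u)=\bar\tau(\bar u)$. Every $\tau_v$-play from $v$ corresponds to a $\bar\tau$-play, and so is winning.

Let $H_v$ be the graph on $V$ consisting of the $E$-edges leaving $V_1$, the edges $(u,\tau_v(u))$ for $u\in V_0$, and, if $\ell(v)=\omega+1$, all of $D$. Let $R_v$ be the set of vertices reachable from $v$ in $H_v$, including $v$. We need two facts.

**(A)** *If $\ell(v)>0$, every infinite path of $H_v$ that starts in $R_v$ is in $\mathrm{Win}$.* Indeed, it is a suffix of a path of $H_v$ from $v$, which is in $\mathrm{Win}$ by the choice of $\tau_v$.

**(B)** *If $0<\ell(v)\le\omega$, $u\in R_v$ and $(u,w)\in D$, then $\ell(w)\ge\ell(v)-1$.* Indeed, $R_v$ avoids $U(X_{\ell(v)-1})$, so $w\in X_{\ell(v)-1}$.

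Name the vertices $1,\dots,n$ so that $\ell(1)\le\dots\le\ell(n)$. Define the *guide* $g(u)$ of each vertex $u$, and a positional strategy $\sigma$, by
$$g(u)=\max\{v:u\in R_v\},\qquad\qquad \sigma(u)=\tau_{g(u)}(u)\quad(u\in V_0).$$
Since $u\in R_u$, we have $g(u)\ge u$, and so $\ell(g(u))\ge\ell(u)$.

**Lemma 2.** *The strategy $\sigma$ is $\ell(u_0)$-resilient from every vertex $u_0$.*

*Proof.* Let $u_0u_1\cdots$ be a $\sigma$-play with fewer than $\ell(u_0)$ disturbances, and write $g_i=g(u_i)$. Call the step $u_i\to u_{i+1}$ a *jump* if it is not an edge of $H_{g_i}$.

- If the step is not a jump, then $u_{i+1}\in R_{g_i}$. So $g_{i+1}\ge g_i$, and $\ell(g_{i+1})\ge\ell(g_i)$.
- If the step is a jump, then it is a disturbance and $\ell(g_i)\le\omega$, by the definitions of $\sigma$ and $H_{g_i}$. If $\ell(g_i)>0$, then (B) gives $\ell(g_{i+1})\ge\ell(u_{i+1})\ge\ell(g_i)-1$.

So the value $\ell(g_i)$ starts at $\ell(u_0)$ or above. It drops only at disturbances, by at most one each time, and never from an infinite value. It therefore stays positive.

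There are only finitely many jumps. If $\ell(u_0)\le\omega$, this is because there are finitely many disturbances. If $\ell(u_0)=\omega+1$, then $\ell(g_i)=\omega+1$ throughout and there is no jump at all.

Once the jumps have ceased, $g_i$ is nondecreasing, so it is eventually equal to some fixed $v$, with $\ell(v)>0$. From then on the play is a path of $H_v$ starting in $R_v$. By (A) and prefix-independence, the play is winning. ∎

### Conclusion

Lemmas 1 and 2 show that $r=\ell$ and that $\sigma$ is optimally resilient. Solving $G_{U(X_0)},\dots,G_{U(X_n)}$ and $G_{\rm rig}$ yields $\ell$ and the strategies $\tau_v$. Each set $U(X_k)$ takes one scan of $D$, each $R_v$ takes one graph search, and $g$ and $\sigma$ take $O(n^2)$ steps. Since $n\le|E|$, this proves the theorem. ∎

## 4. Comparison with the original proof

Numbering refers to the current arXiv version of [1].

| Task | In [1] | Here |
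|---|---|---|
| Define the finite values | Partial rankings and two updates, each shown to be sound and refining (Lemmas 1–3) | One monotone map on sets |
| Control the iteration | An induction over four consecutive rankings, composing strategies of Player 1 (Lemma 4) | A decreasing chain of subsets of $V$ |
| Upper bound | A losing play assembled from strategies of Player 1, with a termination argument (Lemma 5) | A cut at the first disturbance |
| Lower bound | Two history-dependent strategies, obtained using determinacy (Lemma 5) | No separate argument |
| Rigged game | Two inductive translations, with reconstruction of the disturbances (Lemma 6) | Only positional strategies are translated back, so nothing is reconstructed |
| Final strategy | A third strategy, verified separately for finite resilience, $\omega$ and $\omega+1$ | One strategy, verified once |

The direction of the order in the definition of $g$ matters: higher levels must take precedence. The text of [1] sorts by ascending resilience and takes a minimum. This should be a maximum, since otherwise the arbitrary strategy of a vertex of resilience 0 can override a winning one.

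## 5. Companion results

This section covers the two results that accompany the main theorem in [1]. It is not needed for the proof above.

### Parity games

In a parity game the vertices have colors in $\mathbb N$, and Player 0 wins if the largest color seen infinitely often is even. Ordinary parity games can be solved, including positional winning strategies, in quasipolynomial time [7, 8].

**Corollary** ([1, Theorem 2]). *Parity games have positional optimally resilient strategies, computable in quasipolynomial time.*

*Proof.* To solve $G_U$, replace the outgoing edges of each vertex of $U$ by a self-loop and give that vertex an odd color. To solve $G_{\rm rig}$, give $\bar u$ the color of $u$. The theorem then requires solving at most $n+2$ parity games with at most $2n$ vertices each. ∎

A recent preprint [9] states a polynomial-time algorithm for winning regions and positional strategies in parity games. Given that result, the bound becomes polynomial, by this reduction or by that of [1].

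### Finite memory

It is remarked without proof in [1] that finite-state strategies can be combined without extra memory. Our argument proves this too.

As in [1], a strategy with a finite state set $M$ is given by three maps. They specify an initial state $\mathrm{init}(u)$, a move $\mathrm{next}(u,m)$ at $u\in V_0$, and a new state $\mathrm{upd}(m,w)$ on entering $w$.

**Proposition.** *Let $\mathrm{Win}$ be prefix-independent. Suppose each $\tau_v$ has at most $s$ states, wins $G_{U(X_{\ell(v)-1})}$ from $v$ if $0<\ell(v)\le\omega$, and is $(\omega+1)$-resilient from $v$ if $\ell(v)=\omega+1$. Then $r=\ell$, and an optimally resilient strategy with $s$ states can be computed from $\ell$ and the $\tau_v$.*

*Proof.* Lemma 1 is unchanged. Give all the $\tau_v$ the same state set $M$, of size $s$. Define $H_v$ on $V\times M$, with an edge $(u,m)\to(w,\mathrm{upd}_v(m,w))$ for each step $u\to w$ allowed as before, using $\mathrm{next}_v(u,m)$ in place of $\tau_v(u)$. Let $R_v$ be the set reachable from $(v,\mathrm{init}_v(v))$. Facts (A) and (B) hold for the first components.

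Let $g(u)$ be the largest $v$ such that $R_v$ contains a pair $(u,m)$, and let $\mathrm{init}(u)$ be such an $m$. At $(u,m)$, move to $\mathrm{next}_{g(u)}(u,m)$. On entering $w$, take the state $m'=\mathrm{upd}_{g(w)}(m,w)$ if $(w,m')\in R_{g(w)}$, and take $\mathrm{init}(w)$ otherwise. The current pair $(u_i,m_i)$ then always lies in $R_{g_i}$.

Call step $i$ a jump if $H_{g_i}$ has no edge from $(u_i,m_i)$ to $(u_{i+1},\mathrm{upd}_{g_i}(m_i,u_{i+1}))$. If the step is not a jump, the latter pair lies in $R_{g_i}$, so $g_{i+1}\ge g_i$. If moreover $g_{i+1}=g_i$, that pair is $(u_{i+1},m_{i+1})$. The proof of Lemma 2 now applies unchanged. ∎

A $t$-state strategy winning $G_{\rm rig}$ from $v$ gives an $(\omega+1)$-resilient strategy from $v$ with at most $nt$ states. Simulate it, also storing the current vertex $u$, and at $u\in V_0$ play the move it would make at $\bar u$. On entering $w$, feed it $\bar uw$ if $u\in V_0$ and $w$ is that move, and feed it $w$ otherwise. The sequence fed is a play of $G_{\rm rig}$ consistent with the simulated strategy, and so is winning. If updates may read the edge just taken, $u$ need not be stored and $t$ states suffice.

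*Remark.* When updates read only vertices, this translation cannot always preserve size, although [1, Corollary 3(2)] says it does. Consider rounds
$$a\to\{b_0,b_1\}\to\{p,q\}\to\{x,y\}\to z\to\{c_0,c_1\}\to a,$$
with all edges between consecutive sets. Player 0 owns $q$ and $z$. All edges are ordinary except the disturbance edge $(q,y)$. A round through $b_i$ is correct if it ends with $c_{1-i}$ when it uses $(q,x)$, and with $c_i$ otherwise. Player 0 wins if only finitely many rounds are incorrect.

Two states win $G_{\rm rig}$: store $i$ and flip it at $\bar q$. In $G$, the state after $p$ or $q$ determines the answers to both continuations $x$ and $y$. The four histories $b_ip$ and $b_iq$ require the four different answer pairs $(i,i)$ and $(1-i,i)$. So with at most three states, every round can be made incorrect.

## References

1. D. Neider, A. Weinert, M. Zimmermann. Synthesizing optimally resilient controllers. *Acta Informatica* 57(1–2), 2020. Conference version at CSL 2018. arXiv:1709.04854.
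2. E. Dallal, D. Neider, P. Tabuada. Synthesis of safety controllers robust to unmodeled intermittent disturbances. CDC 2016.
3. S. Samuel, K. Mallik, A.-K. Schmuck, D. Neider. Resilient abstraction-based controller design. CDC 2020. arXiv:2008.06315.
4. D. Neider, P. Totzke, M. Zimmermann. Optimally resilient strategies in pushdown safety games. MFCS 2020. arXiv:1912.04771.
5. K. Grover, M. Zubia, D. Chakraborty, M. Azeem, N. Jansen, J. Křetínský. Resilient strategies for stochastic systems: How much does it take to break a winning strategy? AAMAS 2026. arXiv:2602.24191.
6. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
7. C. S. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. STOC 2017.
8. M. Jurdziński, R. Lazić. Succinct progress measures for solving parity games. LICS 2017.
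9. *Explicit strongly polynomial bounds for mean-payoff and parity games.* Preprint, December 2026. arXiv:2612.09645.
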